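\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\odd}{\mathrm{odd}}

\title{Roots of unity and optimal chains\\ for evaluating real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motzkin proved that a scheme which evaluates every polynomial of degree $n$, after arbitrary preprocessing of the coefficients, needs at least $\lfloor n/2\rfloor+1$ multiplications. Over the complex numbers, Pan determined how many additions such a scheme must use when it attains this bound. Knuth records the same question over the real numbers as open for $n\ge 9$.

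We answer it for all sufficiently large $n$: the minimum number of real additions is $n$ when $n$ is even and $n+2$ when $n$ is odd. In particular, in large even degree the lower bounds of Motzkin and Belaga are attained by one and the same real scheme. The proof is a study of the real factorizations of polynomials close to $x^n+1$.
\end{abstract}

\section{Introduction}

Horner's rule evaluates a polynomial of degree $n$ with $n$ multiplications and $n$ additions. In 1955, Motzkin \cite{Mot} found that about half of the multiplications can be avoided if the coefficients are first converted, once and for all, into other constants. Such schemes are called \emph{polynomial chains} (see Section~\ref{sec:chains}), and a chain is \emph{universal in degree $n$} if suitable real constants make it compute any given real polynomial of that degree. Two of the earliest lower bounds of algebraic complexity theory concern these objects:

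\begin{thm}[{Motzkin \cite{Mot}, Belaga \cite{Bel}; see \cite[\S4.6.4, Thm.~C]{TAOCP}}]\label{thm:MB}
A chain that is universal in degree $n\ge2$ has at least $\lfloor n/2\rfloor+1$ multiplications and at least $n$ additions.
\end{thm}

Here and below, subtractions are counted as additions. Within a few years, the bounds had been matched up to a single operation:

\begin{thm}[{Knuth \cite{Knu}, Eve \cite{Eve}; see \cite[\S4.6.4, Thm.~E]{TAOCP}}]\label{thm:KE}
For every $n\ge3$ there is a chain, universal in degree $n$, with $\lfloor n/2\rfloor+2$ multiplications and $n$ additions.
\end{thm}

\subsubsection*{Removing the last multiplication}

The remaining multiplication has a longer history, which we summarize following \cite[\S4.6.4]{TAOCP}. For even $n$, Motzkin removed it at the price of an indeterminate number of additions. For $n=3,5,7$ it cannot be removed at all. Winograd \cite[pp.~455--457]{RW} removed it for $n=13$ using complex constants, and Revah \cite{Rev} did the same for almost all polynomials of each odd degree $n\ge9$. Finally Pan \cite{Pan78} determined the exact operation counts over $\mathbb C$ in all degrees.

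Over $\RR$, let $\Add(n)$ be the least number of additions in a chain that is universal in degree $n$ and has only $\lfloor n/2\rfloor+1$ multiplications. It is known that $\Add(n)=n+1$ for $n=4,6,8$, so in these degrees the two bounds of Thm.~\ref{thm:MB} are incompatible. Pan \cite{Pan78} showed that $\Add(n)\le n+2$ for even $n\ge10$, and counting parameters gives $\Add(n)\ge n+2$ for odd $n$. The value of $\Add(n)$ for $n\ge9$ is recorded as unknown in \cite[answer to Ex.~4.6.4--40]{TAOCP}, and we know of no later determination of it in any of these degrees.

\subsubsection*{Main Theorem}

\begin{mainthm}[Section~\ref{sec:proof}]
There is an integer $n_0$ such that, for all $n\ge n_0$,
\[
\Add(n)=\begin{cases} n & \text{if $n$ is even,}\\ n+2 & \text{if $n$ is odd.}\end{cases}
\]
\end{mainthm}

For each $n$ we use one explicit chain, and it computes every real polynomial of degree $n$, with no genericity assumption. We do not compute $n_0$, so finitely many degrees remain undecided. Together with Thms.~\ref{thm:MB} and~\ref{thm:KE}, the result gives the full trade-off between the two operations:

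\begin{cor}
Let $n\ge n_0$. A universal chain with at most $M$ multiplications and at most $L$ additions exists if and only if $M\ge\lfloor n/2\rfloor+1$ and $L\ge n$, with the further condition $L\ge n+2$ when $n$ is odd and $M=\lfloor n/2\rfloor+1$. The least total number of operations is $\lceil 3n/2\rceil+1$.
\end{cor}

\begin{example}
The saving comes from using one cubic in two different factors. If $z=x^2$ and $w=(x+1)(z+1)$, then
\[
\big(w(z+2)+1\big)\,(w+1)=x^8+2x^7+5x^6+9x^5+10x^4+14x^3+11x^2+7x+6
\]
is computed with four multiplications. We will call such a polynomial \emph{paired}. The theorem asserts that, in large degree, a few coincidences of this kind can always be arranged with real constants.
\end{example}

The components of our chains are classical. We use the expansion of Knuth and Eve for each factor. Intermediate results are reused as in the schemes surveyed in \cite{Pan66}. In odd degree the leading coefficient comes from a difference of two products, as in the complex schemes of \cite{RW,Rev,Pan78}. The new point is real solvability. The chains have exactly $n+1$ parameters, so none can be spent on forcing auxiliary roots to be real.

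We replace the missing parameter by discrete choices. After scaling and changing the constant term, any polynomial is close to $x^n+1$, and a real factorization is then a choice of a set of roots of unity. We choose a first set so that a certain quantity moves by at least a fixed power of $1/n$ as the constant term varies. We choose a second set to control the starting value of that quantity with higher precision. The intermediate value theorem then gives an exact solution.

\subsubsection*{Summary}

Section~\ref{sec:chains} recalls the lower bounds and describes our chains. In Section~\ref{sec:pairing} we express the condition of being paired as one analytic equation, which depends on a pattern of signs on roots of unity. Section~\ref{sec:tuning} shows that the pattern can adjust this equation to any polynomial precision. Section~\ref{sec:moving} studies the motion of the roots when the constant term varies. The Main Theorem is proved in Section~\ref{sec:proof}, and we close with some remarks in Section~\ref{sec:remarks}.

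\section{Polynomial chains and paired polynomials}\label{sec:chains}

A \emph{polynomial chain} is a sequence $\lambda_0=x,\lambda_1,\dots,\lambda_r$. Each $\lambda_i$ with $i\ge1$ is either a \emph{chain step} $(\pm\lambda_j)\circ\lambda_k$ or a \emph{parameter step} $\alpha\circ\lambda_k$, where $j,k<i$, the operation $\circ$ is one of $+,-,\times$, and $\alpha$ is a new real parameter. The chain is \emph{universal in degree $n$} if every real polynomial of degree $n$ equals $\lambda_r$ for some real values of the parameters. All multiplications are counted, including those by parameters.

\subsection{The lower bounds}

The following is known \cite[Exs.~4.6.4--30 and~33]{TAOCP}. We include the short proof.

\begin{prop}\label{prop:lower}
Let $n\ge 2$. A chain that is universal in degree $n$ and has $\lfloor n/2\rfloor+1$ multiplications has at least $n$ additions if $n$ is even, and at least $n+2$ if $n$ is odd.
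\end{prop}

\begin{proof}
Suppose that $k\ge1$ of the multiplications are chain steps and $s$ are parameter steps. Follow the $\lambda_i$ modulo constants. The class produced by an addition depends only on earlier classes. A parameter multiplication needs one further number. A chain multiplication needs two, the constant terms of its factors. The first chain multiplication needs only one, since its factors are linear. Adding the constant term of $\lambda_r$, we see that the output depends polynomially on $2k+s$ numbers. Hence $2k+s\ge n+1$.

The chain must also have at least $n+1$ parameters. For even $n$ the inequality gives $s\le1$, so at least $n$ parameter steps are additions. For odd $n$ it gives $s=0$, so at least $n+1$ parameter steps are additions. In that case some chain step is an addition too, for otherwise every $\lambda_i$ would have leading coefficient $\pm1$.
\end{proof}

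\subsection{Expansion at a center}

Fix a real \emph{center} $c$, and put $y=x-c$ and $z=y^2$. A real monic polynomial $P$ of degree $N$ can be written uniquely as $P^{\mathrm{ev}}(z)+yP^{\odd}(z)$. We call $P^{\odd}$ its \emph{odd part} at $c$. The coefficient of $y^{N-1}$ is $\ell_c(P)=\sum_r(c-r)$, where $r$ runs over the roots of $P$.

\begin{lem}[Knuth, Eve]\label{lem:KE}
Let $P$ be real and monic of degree $2k+1$.
\begin{enumerate}
\item[(a)] If all roots of $P$ lie strictly on one side of the line $\operatorname{Re}x=c$, then $P^{\odd}$ splits over $\RR$.
\item[(b)] If $P^{\odd}=\prod_{i=1}^k(z-\alpha_i)$ with real $\alpha_i$, listed in any order, then there are real $\beta_i$ such that $P=P_k$, where
\[
P_0=y+\ell_c(P),\qquad P_i=P_{i-1}\cdot(z-\alpha_i)+\beta_i .
\]
\end{enumerate}
\end{lem}

\begin{proof}
As $\omega$ goes from $0$ to $\infty$, the argument of $P(c+i\omega)$ starts at a multiple of $\pi$ and changes by $\pm(2k+1)\pi/2$. So $P(c+i\omega)$ is real for at least $k$ values $\omega>0$, and each gives a root $-\omega^2$ of $P^{\odd}$. For (b), divide $P$ by $z-\alpha_k$. The remainder is constant, while the quotient has odd part $\prod_{i<k}(z-\alpha_i)$ and the same value of $\ell_c$. Now use induction.
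\end{proof}

We will locate roots of odd parts as follows. If $\tau\neq0$ is real and $|\tau(c-r)|<1$ for all roots $r$, then $P(c-i/\tau)/P(c+i/\tau)=(-1)^N\exp\big(2i\sum_r\arctan\tau(c-r)\big)$. Therefore
\begin{equation}\label{eq:phase}
P^{\odd}(-\tau^{-2})=0\iff \sum_r\arctan \tau(c-r)\in \tfrac{N\pi}{2}+\pi\ZZ .
\end{equation}

\subsection{Two chains}

For even $N\ge8$, let $d(N)\in\{2,4\}$ be the number with $N+d(N)\equiv2\pmod 4$. Then $N_\pm=(N\pm d(N))/2$ are both odd.

\begin{defn}
A real monic $P$ of even degree $N$ is \emph{paired at $c$, with root $\alpha$}, if $P=P_+P_-+\gamma$, where $\gamma\in\RR$ and the $P_\pm$ are real and monic of degrees $N_\pm$, such that
\begin{itemize}
\item $\ell_c(P_+)=\ell_c(P_-)$, and
\item the odd parts of $P_+$ and $P_-$ at $c$ split over $\RR$ and both vanish at $\alpha$.
\end{itemize}
\end{defn}

For each large $n$ we fix a decomposition $n=a+b$. If $n$ is even, $a$ and $b$ are even with $0\le b-a\le2$. If $n$ is odd, $a$ is the least odd integer with $3a>n$; then $b$ is even and $2a-b\in\{2,4,6\}$.

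\begin{defn}
A real monic $u$ of degree $n$ is \emph{foldable} if $u=AB+\gamma$, with $\gamma\in\RR$ and $A,B$ real and monic of degrees $a,b$, and there are real $c,\alpha$ such that $B$ is paired at $c$ with root $\alpha$ and
\begin{itemize}
\item for even $n$, the factor $A$ is also paired at $c$ (with any root);
\item for odd $n$, the odd part of $A$ at $c$ splits over $\RR$ and vanishes at $\alpha$.
\end{itemize}
\end{defn}

Foldability is unchanged if we add a constant to $u$, or replace $u$ by $\sigma^{-n}u(\sigma x+\sigma')$ with real $\sigma\ne0$ and $\sigma'$. The polynomial $x^n$ is foldable, with $c=\alpha=0$.

\begin{prop}\label{prop:chain}
For each large $n$ there is a chain with $\lfloor n/2\rfloor+1$ multiplications that computes $\lambda u$ for every foldable $u$ and every real $\lambda\ne0$. It has $n$ additions if $n$ is even, and $n+2$ if $n$ is odd.
\end{prop}

\begin{proof}
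We record costs as (multiplications, additions). Computing $z$ costs $(1,1)$.

Let $P$ be paired at $c$, of degree $N$, and expand both $P_\pm$ by Lemma~\ref{lem:KE}(b) with $\alpha_1=\alpha$. The two expansions begin with the same product $w=(y+\ell)(z-\alpha)$, where $\ell=\ell_c(P_\pm)$. Given $z$, this product costs $(1,2)$, and each $P_\pm$ then costs $\big((N_\pm-3)/2,\,N_\pm-2\big)$. Forming $P_+P_-+\gamma$ costs $(1,1)$. So, given $z$, the polynomial $P$ costs $(N/2-1,\,N-1)$.

For even $n$ we compute $z$, $A$, $B$, then $AB+\gamma$, and multiply by $\lambda$. The total is
\[
(1,1)+(n/2-2,\,n-2)+(1,1)+(1,0)=(n/2+1,\,n).
\]

For odd $n$ we compute $z$ and $B$. The expansion of the larger factor of $B$ contains a product $q=(w+\beta_1)(z-\alpha_2)$. Put $\lambda'=\lambda(\ell_c(A)-\ell)$ and compute, at cost $(1,3)$,
\[
\big(w+(\beta_1+\lambda')\big)\big(z+(\lambda-\alpha_2)\big)-q=\lambda w+\lambda'z+\text{const}.
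\]
Up to an additive constant this is $\lambda(y+\ell_c(A))(z-\alpha)$, which is $\lambda$ times the first product in the expansion of $A$. Continuing that expansion, with its constants $\beta_i$ multiplied by $\lambda$, gives $\lambda A$ at cost $\big((a-3)/2,\,a-2\big)$. Finally we form $(\lambda A)B+\lambda\gamma$. The total is
\[
(1,1)+(b/2-1,\,b-1)+(1,3)+\big((a-3)/2,\,a-2\big)+(1,1)=\big((n+1)/2,\,n+2\big).\qedhere
\]
\end{proof}

It remains to show that every real monic polynomial of large degree is foldable.

\section{The pairing equation}\label{sec:pairing}

In this section and the next we fix $d\in\{2,4\}$ and let $N\to\infty$ through even integers with $d(N)=d$. For a monic $P$ of degree $N$, we write $p_k(P)$ for the $k$-th power sum of its roots, and
\[
m(P)=p_1(P)/N,\qquad v(P)=p_2(P)/N-m(P)^2 .
\]

\subsection{Sign patterns}

Let $\mathcal H$ be the Banach space of bounded holomorphic functions on the annulus $1/2<|\zeta|<2$, and let $\mathcal M$ be its dual. Evaluation at $\zeta$ is an element $[\zeta]\in\mathcal M$ that depends holomorphically on $\zeta$. We put $D(\theta)=[e^{i\theta}]+[e^{-i\theta}]$.

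A \emph{pattern} is a function $\varepsilon$ from the $N$-th roots of unity to $\{\pm1\}$, with $\varepsilon(\bar\zeta)=\varepsilon(\zeta)$ and $\sum\varepsilon(\zeta)=d$. We identify it with $\mu=\sum\varepsilon(\zeta)[\zeta]\in\mathcal M$. The \emph{alternating signs} are $\varepsilon(e^{2\pi ij/N})=(-1)^j$. They have sum $0$, and the corresponding functional has norm $O(N2^{-N/2})$, because it only involves Laurent coefficients of order $\equiv N/2\pmod N$.

\begin{lem}\label{lem:model}
There are patterns $\mu_N^0$ that converge in $\mathcal M$ to a functional $\mu_*$ with
\[
\mu_*(1)=d,\qquad \mu_*(\zeta^{\pm1})=10d,\qquad \mu_*(\zeta^{2})=\tfrac{200}{3}d,\qquad \mu_*(\zeta^{3})=0 .
\]
Each $\mu^0_N$ differs from the alternating signs only within distance $O(1/N)$ of a fixed finite set, and takes the value $-1$ at $\zeta=-1$.
\end{lem}

\begin{proof}
Put $\mu_0=0$ if $d=4$, and $\mu_0=-2[-1]$ if $d=2$. The differences of points on the curve $(\cos\theta,\cos2\theta,\cos3\theta)$, $0<\theta<\pi$, generate a subgroup of $\RR^3$ with nonempty interior, hence all of $\RR^3$. So there is a finite sum
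\[
\mu_*=\mu_0+2\sum_i s_iD(\theta_i),\qquad s_i=\pm1,\quad \sum_i s_i=1,\quad 0<\theta_i<\pi,
\]
with the required values. Start from the alternating signs. If $d=2$, then $N/2$ is even, and we reverse the sign at $-1$. For each $i$, choose an index $j$ with $(-1)^j=-s_i$ and $2\pi j/N=\theta_i+O(1/N)$, using distinct indices for distinct $i$. Reverse the signs at $e^{\pm2\pi ij/N}$. The resulting patterns converge to $\mu_*$.
\end{proof}

\subsection{The function $G$}

Let $\mathcal N$ be the Banach space of bounded holomorphic functions on $|x|>1/100$. Suppose that $P$ is real and monic of degree $N$, with roots in $|x|\le2$, and that $c$ is real with $|c|$ large. Write $m=m(P)$, normalize the roots by $\tilde r=(r-m)/(c-m)$, and put
\begin{equation}\label{eq:nu}
\nu_{P,c}(x)=\frac1N\sum_r\log\Big(1-\frac{\tilde r}{x}\Big)=-\frac{v(P)}{2(c-m)^2x^2}-\cdots\ \in\ \mathcal N .
\end{equation}
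Then $\|\nu_{P,c}\|=O(c^{-2})$, and the normalized polynomial is $\tilde P(x)=\prod(x-\tilde r)=\big(xe^{\nu_{P,c}(x)}\big)^N$. The normalization moves the center $c$ to $1$.

We now define three holomorphic functions, none of which depends on $N$.

First, consider the following equations for $R\in\mathcal H$ and $\rho\in\mathbb C$:
\begin{equation}\label{eq:R}
R(\zeta)\,e^{\nu(R(\zeta))}=\rho\zeta,\qquad \mu(R)=d .
\end{equation}
At $(\mu,\nu)=(\mu_*,0)$ they are solved by $\rho_*=1/10$ and $R=\rho_*\zeta$. The values of this $R$ stay away from the boundary of the domain of $\nu$, so the equations are holomorphic near this point. Their derivative with respect to $(R,\rho)$ is $(\dot R,\dot\rho)\mapsto(\dot R-\dot\rho\zeta,\ \mu_*(\dot R))$, which is invertible because $\mu_*(\zeta)\ne0$. The implicit function theorem gives a locally unique holomorphic solution $R$, $\rho$ for $(\mu,\nu)$ near $(\mu_*,0)$.

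Second, the equation
\[
\frac1{2\pi i}\oint_{|x|=1/2}\arctan\big(\tau(1-x)\big)\Big(\frac1x+\nu'(x)\Big)\,dx=s
\]
defines a holomorphic function $\tau(\nu,s)$ near $(0,0)$, since the $\tau$-derivative of the left side is $1$ at the origin. We have $\tau(\nu,0)=0$. For $\tau=\tau(\nu_{P,c},\pi/N)$, the residue theorem gives
\begin{equation}\label{eq:tau}
\sum_r\arctan\tau(1-\tilde r)=\pi,\qquad \tau=O(1/N).
\end{equation}

Third, define $\varphi_\tau(y)=y^3-\frac35\tau^2y^5+\cdots$ by $\arctan\tau y=\tau y-\frac13\tau^3\varphi_\tau(y)$, and set
\[
G(\mu,\nu,s)=\mu\big(\varphi_{\tau(\nu,s)}(1-R)\big).
\]
This is holomorphic near $(\mu_*,0,0)$. All these equations commute with complex conjugation. So if $\mu$ is a pattern, $\nu=\nu_{P,c}$ and $s$ is real, then $\rho$, $\tau$ and $G$ are real, and $R(\bar\zeta)=\overline{R(\zeta)}$.

\begin{prop}\label{prop:pair}
Let $N$ and $|c|$ be large, and let $\mu$ be a pattern close to $\mu_*$. If $G(\mu,\nu_{P,c},\pi/N)=0$, then $P$ is paired at $c$, with root $-(c-m)^2/\tau^2$, where $\tau=\tau(\nu_{P,c},\pi/N)$.
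\end{prop}

\begin{proof}
It suffices to show that $\tilde P$ is paired at $1$ with root $-\tau^{-2}$. By \eqref{eq:R}, the numbers $R(\zeta)$ with $\zeta^N=1$ are distinct roots of $\tilde P-\rho^N$. Hence
\[
\tilde P=P_+P_-+\rho^N,\qquad P_\pm=\prod_{\varepsilon(\zeta)=\pm1}\big(x-R(\zeta)\big).
\]
The factors are real, of degrees $N_\pm$. Their roots lie in $|x|<1/2$, so their odd parts at $1$ split, by Lemma~\ref{lem:KE}(a). Moreover $\ell_1(P_+)-\ell_1(P_-)=\mu(1-R)=0$.

Let $\Sigma_\pm$ be the sum of $\arctan\tau(1-r)$ over the roots $r$ of $P_\pm$. Then
\[
\Sigma_+-\Sigma_-=\tau\,\mu(1-R)-\tfrac13\tau^3G=0 .
\]
By \eqref{eq:tau} and \eqref{eq:phase}, the odd part of $\tilde P$ vanishes at $-\tau^{-2}$. The polynomial $P_+P_-$ has the same odd part, so $\Sigma_++\Sigma_-\in\pi\ZZ$. The roots of $\tilde P$ and those of $P_+P_-$ both have sum zero. Thus $\Sigma_++\Sigma_-$ and the sum in \eqref{eq:tau} are both $N\tau+O(N^{-2})$, which forces $\Sigma_++\Sigma_-=\pi$. So $\Sigma_\pm=\pi/2$, and \eqref{eq:phase} shows that both odd parts vanish at $-\tau^{-2}$.
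\end{proof}

\subsection{Derivatives of $G$}

\begin{lem}\label{lem:deriv}
We have $G(\mu_*,0,0)=0$, and at this point:
\begin{enumerate}
\item[(a)] the function $\psi(\theta)=\partial_\mu G\big(D(\theta)\big)$ is a nonconstant real trigonometric polynomial;
\item[(b)] the number $\kappa=\partial_\nu G\big(-1/(2x^2)\big)$ is real and nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G(\mu,0,0)=\mu\big((1-\rho\zeta)^3\big)$ with $\rho=d/\mu(\zeta)$. At $\mu_*$ this equals $d-3d+2d-0=0$. Its derivative in $\mu$ is evaluation on $(1-\rho_*\zeta)^3$ plus a real multiple of $\zeta$. So $\cos3\theta$ occurs in $\psi$ with nonzero coefficient, which proves (a).

For (b), take $\mu=\mu_*$ and $\nu=-v/(2x^2)$, and compute modulo $v^2$. The first equation in \eqref{eq:R} gives $R=\rho\zeta+v/(2\rho\zeta)$. The second then gives $\rho=\rho_*-v/(2\rho_*)$. Hence
\[
\mu_*(R^2)=\rho^2\mu_*(\zeta^2)+vd=\tfrac23d+v\big(d-\tfrac{200}3d\big),\qquad
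\mu_*(R^3)=\tfrac32v\rho_*\mu_*(\zeta)=\tfrac32vd .
\]
So $G=-2d+3\mu_*(R^2)-\mu_*(R^3)=-\frac{397}{2}d\,v$.
\end{proof}

When a quantity is evaluated on two sets of data, we write $\delta$ for its second value minus its first.

\begin{lem}\label{lem:compare}
Suppose that $N\to\infty$, $\mu\to\mu_*$, $|c|\to\infty$ and $h\to0$. Let $(P,c)$ and $(P',c')$ be as in \eqref{eq:nu}, with $|\delta c/c|\le h$ and $|\delta p_k|\le C^kNh$ for all $k\ge1$ and a fixed $C$. Then $\|\delta\nu\|=O(hc^{-2})$, and
\[
G(\mu,\nu_{P',c'},\pi/N)-G(\mu,\nu_{P,c},\pi/N)=c^{-2}\Big(\kappa\Big(\delta v-2v\,\frac{\delta c}{c}\Big)+o(h)\Big).
\]
\end{lem}

\begin{proof}
Let $M_k$ be the mean of $(r-m)^k$ over the roots. Then $|M_k|\le4^k$, and the binomial theorem gives $|\delta M_k|\le C_1^kh$. In the series $\nu=-\sum_{k\ge2}M_k/\big(k(c-m)^kx^k\big)$, the $k$-th term therefore changes by at most $(C_2/|c|)^kh$ in norm. The terms with $k\ge3$ contribute $O(h|c|^{-3})$ in total. The term with $k=2$ changes by
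\[
-\frac1{2x^2}\,c^{-2}\Big(\delta v-2v\,\frac{\delta c}c+o(h)\Big).
\]
The claim follows from Lemma~\ref{lem:deriv}(b) and the continuity of $\partial_\nu G$.
\end{proof}

\section{Tuning the pattern}\label{sec:tuning}

We now show that the discrete variable $\mu$ can serve almost as well as a continuous one. We modify patterns by iterated differences, the device behind Prouhet's solution of the problem of equal power sums \cite{Pro}.

\begin{prop}\label{prop:tuning}
Fix $K\ge1$. Let $\nu_N\to0$ be functions of the form \eqref{eq:nu}, and let $g_N\to0$ be real numbers. Then there are patterns $\mu_N\to\mu_*$ with
\[
G(\mu_N,\nu_N,\pi/N)=g_N+O(N^{-K}).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:deriv}(a) there is a closed interval $I\subset(0,\pi)$ on which $\psi^{(K)}$ does not vanish. We choose it so that $\mu_N^0$ alternates at all angles in $I$, for large $N$.

\emph{Moves.} Let $L$ be the largest integer with $2\pi3^{L+1}/N\le|I|/2$. Choose exponents $0\le e_1<\dots<e_K\le L$, and an index $j$ with $2\pi j/N$ in the first half of $I$. The $2^K$ indices
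\[
j+\sum_{i\in E}3^{e_i},\qquad E\subseteq\{1,\dots,K\},
\]
are distinct, and their angles lie in $I$. Their alternating signs are $(-1)^{j+|E|}$. A \emph{move} reverses the signs at these indices and at their conjugates, provided that none of them has been changed before. It takes patterns to patterns. With $t_i=2\pi3^{e_i}/N$, it changes $\mu$ by
\[
\delta\mu=-2(-1)^{j+K}\int_0^{t_1}\!\!\cdots\!\int_0^{t_K}D^{(K)}\Big(\frac{2\pi j}N+s_1+\dots+s_K\Big)\,ds_1\cdots ds_K .
\]

Call $\sigma=t_1\cdots t_K$ the \emph{size} of the move. Then $\|\delta\mu\|=O(\sigma)$. At $(\mu_*,0,0)$, the number $\partial_\mu G(\delta\mu)$ is $\pm2\sigma$ times an average of $\psi^{(K)}$ over part of $I$, with the sign determined by the parity of $j$. By continuity of $\partial_\mu G$, there are a ball $U$ around $(\mu_*,0,0)$ and constants $0<C_1<C_2$ with the following property. A move performed inside $U$ changes $G$ by an amount of absolute value between $C_1\sigma$ and $C_2\sigma$, and we can choose its sign through the parity of $j$.

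The sum $e_1+\dots+e_K$ takes every integer value between its extremes. So the available sizes form a geometric progression of ratio $3$, running from $O(N^{-K})$ up to at least a positive constant.

\emph{Iteration.} Start from $\mu_N^0$. The error $\Delta=G-g_N$ is then $o(1)$. As long as $|\Delta|$ exceeds a suitable constant times $N^{-K}$, perform a move with $|\Delta|/3\le C_2\sigma\le|\Delta|$, directed so as to reduce the error. This multiplies $|\Delta|$ by at most $1-C_1/(3C_2)$, so we stop after $O(\log N)$ moves. The sum of their sizes is $o(1)$. Hence we stay in $U$, and the final pattern tends to $\mu_*$. At each step the earlier moves exclude only $O(\log N)$ values of $j$, while the number of available values of each parity is at least a constant times $N$. So every required move can be made.
\end{proof}

\section{Moving the constant term}\label{sec:moving}

Consider a sequence of real polynomials $u=x^n+\sum_{k=2}^nu_kx^{n-k}$, where $n\to\infty$ with fixed parity and $u_2,\dots,u_{n-1}$ are not all zero. We will pass to subsequences freely. Put
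\[
f_t(x)=x^n+\sum_{k=2}^{n-1}u_kt^kx^{n-k}+1,\qquad t\ge0 .
\]
For $t>0$ this is $t^nu(x/t)$ plus a constant, so it is foldable if and only if $u$ is.

\subsection{The motion of the roots}

Let $n'=\lfloor n/2\rfloor$. The roots of $f_0=x^n+1$ in the upper half-plane are $e^{i\theta_j}$, with $\theta_j=(2j-1)\pi/n$ for $1\le j\le n'$. Continue them to roots $r_j(t)$ of $f_t$. For odd $n$ there is also a real root $r_0(t)$, with $r_0(0)=-1$. Set
\[
\xi_j=2\operatorname{Re}r_j,\qquad \eta_j=2\operatorname{Re}r_j^2,\qquad
V(t,t')=\sum_{j=1}^{n'}\big(|\xi_j(t')-\xi_j(t)|+|\eta_j(t')-\eta_j(t)|\big).
\]
The roots have sum zero, so $|r_0(t')-r_0(t)|\le V(t,t')$ for odd $n$.

Since $|r_j|^2=(\xi_j^2-\eta_j)/2$ and $\sin\theta_j\ge2/n$, every root remains within $O(n^{-2})$ of its initial position as long as $V(0,t)\le n^{-3}$. In particular the roots remain simple. The coefficients of $f_t$ are unbounded in $t$, so there is a first $t_1>0$ with
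\[
V:=V(0,t_1)=n^{-3}.
\]
From now on $t\in[0,t_1]$. For a set $S\subset\{1,\dots,n'\}$ with $|S|=b/2$, put
\[
B_t=\prod_{j\in S}(x-r_j(t))(x-\overline{r_j(t)}),\qquad A_t=f_t/B_t .
\]
The sum $r_j^k+\bar r_j^k$ is a polynomial in $(\xi_j,\eta_j)$ that is bounded by $C^k$ on the complex polydisc of radius $4$. Cauchy's estimate gives, with a larger constant $C$,
\begin{equation}\label{eq:lip}
|p_k(A_{t'})-p_k(A_t)|,\ |p_k(B_{t'})-p_k(B_t)|\ \le\ C^k\,V(t,t')\qquad(k\ge1).
\end{equation}

In the final argument, the center $c$ will be nearly proportional to
\[
\Phi(t)=\begin{cases}|v(A_t)|^{1/2}&\text{if $n$ is even},\\ m(A_t)-m(B_t)&\text{if $n$ is odd}.\end{cases}
\]
We need the scale-invariant ratio $v(B_t)/\Phi(t)^2$ to move. Its motion is measured by
\[
\mathcal D=\delta v(B)-2v(B)\,\frac{\delta\Phi}{\Phi},
\]
where $\delta$ compares $t=0$ with $t=t_1$, and the other terms are evaluated at $t=0$.

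\subsection{Choosing the factor}

\begin{prop}\label{prop:move}
Along a subsequence, the sets $S$ can be chosen so that $\Phi(0)$ and $\mathcal D\cdot n/V$ both converge to nonzero limits.
\end{prop}

We will use the following standard rounding argument, familiar from \cite{BF}.

\begin{lem}\label{lem:round}
Let $\mathbf a_j\in\RR^k$ be finitely many vectors, and let $w_j\in[0,1]$ be weights whose sum is an integer. Then there is a set $S$ with $|S|=\sum w_j$ and $\big|\sum_{j\in S}\mathbf a_j-\sum_j w_j\mathbf a_j\big|\le(k+1)\max_j|\mathbf a_j|$.
\end{lem}

\begin{proof}
The weights with the given values of $\sum w_j$ and $\sum w_j\mathbf a_j$ form a polytope. A vertex of it has at most $k+1$ fractional coordinates. Their sum is an integer, so we can round them to $0$ or $1$ without changing that sum.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:move}]
Put
\[
\mathbf a_j=\Big(\frac{\xi_j(0)}n,\ \frac{\eta_j(0)}n,\ \frac{\delta\xi_j}V,\ \frac{\delta\eta_j}V\Big),\qquad (X,Y,\dot X,\dot Y)=\sum_{j\in S}\mathbf a_j .
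\]
As $S$ varies, these sums form uniformly bounded subsets of $\RR^4$. Pass to a subsequence along which these subsets have a Hausdorff limit $\mathcal K$, and $\sum_j\delta\eta_j/V$ has a limit $\omega$.

\emph{Step 1: a polynomial on $\mathcal K$.} Let $\beta=\lim b/n$, so that $\beta=1/2$ for even $n$ and $\beta=2/3$ for odd $n$. Up to errors $o(1)$,
\[
m(B_0)=\frac X\beta,\qquad v(B_0)=\frac Y\beta-\frac{X^2}{\beta^2},\qquad
\frac nV\,\delta m(B)=\frac{\dot X}\beta,\qquad \frac nV\,\delta v(B)=\frac{\dot Y}\beta-\frac{2X\dot X}{\beta^2}.
\]
For odd $n$ we have $\Phi=-(n/a)\,m(B)$. For even $n$ we have, again up to $o(1)$,
\[
v(A_0)=-2Y-4X^2,\qquad \frac nV\,\delta v(A)=2\omega-2\dot Y-8X\dot X .
\]
Define polynomials $W$ and $Q$ by
\[
\begin{array}{lll}
W=X,& Q=\frac32\,(X\dot Y-2Y\dot X)&\text{for odd $n$},\\[3pt]
W=Y+2X^2,\quad& Q=8X(X\dot Y-2Y\dot X)+2\omega(Y-2X^2)\quad&\text{for even $n$}.
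\end{array}
\]
Substitution shows that, along sets $S$ whose sums converge to a point of $\mathcal K$ with $W\ne0$, the number $\Phi(0)$ has a nonzero limit and $\mathcal D\cdot n/V\to Q/W$. So it suffices to find a point of $\mathcal K$ with $WQ\ne0$. Suppose instead that $WQ=0$ on $\mathcal K$.

\emph{Step 2: the projection to the $(X,Y)$-plane.} Let $w_0=b/(2n')$, which tends to $\beta$. For small $s_1,s_2$, consider the weights $w_0+s_1\cos\theta_j+s_2\cos2\theta_j$, corrected by a constant $o(1)$ so that their sum is $b/2$. They give $(X,Y)\to(s_1/2,s_2/2)$. Apply Lemma~\ref{lem:round} to the first two coordinates of the $\mathbf a_j$, which are $O(1/n)$. We find that the projection of $\mathcal K$ contains a neighborhood $O$ of the origin. The points of $O$ are still attained if we prescribe whether two given indices belong to $S$, since this changes $(X,Y)$ by $O(1/n)$.

\emph{Step 3: $\max_j|\mathbf a_j|\to0$.} Otherwise, along a subsequence, there are indices $j$ with $\mathbf a_j\to\mathbf e=(0,0,e_1,e_2)\ne0$. Since $\sum_j|\mathbf a_j|$ is bounded, there are also indices $j'$ with $\mathbf a_{j'}\to0$. Exchanging $j'$ for $j$ in $S$ shows that over each point of $O$ there are two points of $\mathcal K$ that differ by $\mathbf e$. Subtracting the values of $WQ$ at these points gives
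\begin{equation}\label{eq:vertical}
W\cdot X\cdot(Xe_2-2Ye_1)=0\qquad\text{on }O .
\end{equation}
This forces $\mathbf e=0$, a contradiction.

\emph{Step 4: the motion is nearly a dilation.} By Step 3 and Lemma~\ref{lem:round}, $\mathcal K$ is also the limit of the convex sets
\[
\Big\{\sum w_j\mathbf a_j:\ w_j\in[0,1],\ \sum w_j=b/2\Big\}.
\]
So $\mathcal K$ is convex, and $WQ$ vanishes on its affine hull $\Lambda$. By Step 2, $\Lambda$ projects onto the $(X,Y)$-plane. Hence $W$ is not identically zero on $\Lambda$, and so $Q=0$ on $\Lambda$. For even $n$, setting $X=0$ gives $\omega=0$. In both cases we obtain $X\dot Y=2Y\dot X$ on $\Lambda$.

The space $\Lambda$ contains no direction $(0,0,e_1,e_2)\neq0$, by the argument of \eqref{eq:vertical}. So $\dot X$ and $\dot Y$ are affine functions of $(X,Y)$ on $\Lambda$. The identity then forces $\dot X=\lambda X$ and $\dot Y=2\lambda Y$ for some $\lambda\in\RR$.

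Put $g_j=\delta\xi_j/V-\lambda\xi_j(0)/n$. We have shown that $\sum w_jg_j\to0$, uniformly over the weights above. The constant weights $w_0$ give $\sum g_j\to0$. The weights $w_0+\frac1{10}(\operatorname{sgn}g_j-\bar s)$, where $\bar s$ is the mean of the signs, then give $\sum|g_j|\to0$. The same argument applies to the $\eta_j$. Thus
\begin{equation}\label{eq:dilation}
\sum_j\Big|\delta\xi_j-\frac{\lambda V}n\xi_j(0)\Big|+\sum_j\Big|\delta\eta_j-\frac{2\lambda V}n\eta_j(0)\Big|=o(V).
\end{equation}

\emph{Step 5: a dilation is impossible.} We have $|r_j|^2=(\xi_j^2-\eta_j)/2$, and this equals $1$ at $t=0$. So \eqref{eq:dilation} gives
\[
\sum_j\delta\log|r_j|^2=\sum_j\Big(\xi_j(0)\,\delta\xi_j-\tfrac12\delta\eta_j\Big)+O(V^2)=\frac{\lambda V}{n}\cdot2n'+o(V)=\lambda V+o(V).
\]
For odd $n$ we also have $\delta r_0=-\sum_j\delta\xi_j=o(V)$, because $\sum_j\xi_j(0)=1$. The product of the roots of $f_t$ does not depend on $t$, so $\lambda=0$. But then \eqref{eq:dilation} reads $V=o(V)$, which is absurd.
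\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By Props.~\ref{prop:lower} and~\ref{prop:chain}, the Main Theorem is a consequence of the following.

\begin{thm}
Every real monic polynomial of sufficiently large degree is foldable.
\end{thm}

\begin{proof}
Suppose that there are non-foldable polynomials $u$ of arbitrarily large degrees $n$. After a translation, their coefficients of $x^{n-1}$ vanish. None of them is $x^n$ plus a constant, so we are in the setting of Section~\ref{sec:moving}. Choose $S$ as in Prop.~\ref{prop:move}. Pass to a subsequence along which $d(b)$ is constant, and so is $d(a)$ for even $n$, or $2a-b$ for odd $n$.

We will find $t>0$ and $c$ at which the conditions on $A_t$ and on $B_t$ hold together. The center will range over a window
\[
J=\{c:\ |c/c_0-1|\le n^{-1/2}\},
\]
where $|c_0|$ is of order $n$. When comparing two points $(t,c)$ and $(t',c')$ of $[0,t_1]\times J$, we put
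\[
h=V(t,t')/n+|\delta c/c| .
\]
By \eqref{eq:lip}, Lemma~\ref{lem:compare} applies to both factors whenever their degrees are even.

\medskip\noindent\emph{The condition on $A$.} We construct $c_0$ and a continuous real function $H$ on $[0,t_1]\times J$ such that
\begin{equation}\label{eq:H}
H(0,c_0)=O(1/n),\qquad \delta H=\kappa'\Big(\frac{\delta c}c-\frac{\delta\Phi}\Phi\Big)+o(h),
\end{equation}
uniformly, for a constant $\kappa'\ne0$.

For even $n$, take $c_0=n$. Prop.~\ref{prop:tuning} with $K=3$ gives patterns $\mu_A$ such that
\[
H(t,c)=c_0^2\,G(\mu_A,\nu_{A_t,c},\pi/a)
\]
is $O(1/n)$ at $(0,c_0)$. Lemma~\ref{lem:compare} gives the second part of \eqref{eq:H}, with $\kappa'=-2\kappa\lim v(A_0)$. By Prop.~\ref{prop:pair}, if $H(t,c)=0$ then $A_t$ is paired at $c$.

For odd $n$, write $m=m(B_t)$ and $\tau=\tau(\nu_{B_t,c},\pi/b)$. Normalize the roots of both factors by $\tilde r=(r-m)/(c-m)$, and put
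\[
H(t,c)=\frac1\tau\Big(2\sum_{A_t}\arctan\tau(1-\tilde r)-\pi\Big).
\]
Using \eqref{eq:tau} to write $\pi$ as the corresponding sum over the roots of $B_t$, we obtain
\[
H=(2a-b)-\frac{2a\,\Phi(t)}{c-m}-E,\qquad
E=\frac{\tau^2}3\Big(2\sum_{A_t}\varphi_\tau(1-\tilde r)-\sum_{B_t}\varphi_\tau(1-\tilde r)\Big).
\]
Choose $c_0$ so that the first two terms of $H$ cancel at $(0,c_0)$. Then $|c_0|$ is of order $n$, because $\Phi(0)$ has a nonzero limit.

Since $\tau=O(1/n)$, we have $E=O(1/n)$. Since $\tau(\nu,0)=0$, we have $\partial_\nu\tau=O(1/n)$, and so $\delta\tau=O(h/n)$. By \eqref{eq:lip}, the mean of $\tilde r^k$ over the roots of either factor changes by at most $(C/n)^kh$. Expanding $\varphi_\tau(1-\tilde r)$ in powers of $\tilde r$, we get $\delta E=O(h/n)$. This proves \eqref{eq:H} with $\kappa'=2a-b$. If $H(t,c)=0$, then \eqref{eq:phase} shows that the odd part of $A_t$ at $c$ vanishes at $-(c-m)^2/\tau^2$. This odd part splits over $\RR$ by Lemma~\ref{lem:KE}(a), since $|c|$ is large.

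\medskip\noindent\emph{Solving for the center.} Taking $t=t'$ in \eqref{eq:H} shows that $H$ is strictly monotone in $c$. Comparing with $(0,c_0)$ shows that $H$ equals $\pm\kappa'n^{-1/2}(1+o(1))$ at the two ends of $J$, for every $t$. Hence there is a unique $c(t)\in J$ with $H(t,c(t))=0$, and it depends continuously on $t$.

From now on $\delta$ compares $(0,c(0))$ with $(t_1,c(t_1))$. We have $\delta H=0$ and $\delta\Phi/\Phi=O(V/n)$, where $V/n=n^{-4}$. So \eqref{eq:H} gives
\begin{equation}\label{eq:c}
h=O(n^{-4}),\qquad \frac{\delta c}{c}=\frac{\delta\Phi}\Phi+o(n^{-4}).
\end{equation}

\medskip\noindent\emph{The condition on $B$.} Put $g=\kappa\,c(0)^{-2}\,\mathcal D$. By Prop.~\ref{prop:move}, $|g|$ is of exact order $n^{-6}$. No pattern for $B$ has been used so far. By Prop.~\ref{prop:tuning} with $K=7$, we can choose patterns $\mu_B\to\mu_*$ such that the continuous real function
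\[
\Gamma(t)=G(\mu_B,\nu_{B_t,c(t)},\pi/b)
\]
satisfies $\Gamma(0)=-g/2+O(n^{-7})$. By Lemma~\ref{lem:compare} and \eqref{eq:c},
\[
\Gamma(t_1)-\Gamma(0)=c(0)^{-2}\big(\kappa\,\mathcal D+o(n^{-4})\big)=g\,(1+o(1)).
\]
Thus, for large $n$, the values $\Gamma(0)$ and $\Gamma(t_1)$ have opposite signs, and $\Gamma(t)=0$ for some $0<t<t_1$.

By Prop.~\ref{prop:pair}, $B_t$ is paired at $c(t)$. For even $n$, so is $A_t$. For odd $n$, the root of the pairing is the number $-(c-m)^2/\tau^2$ at which the odd part of $A_t$ vanishes. In both cases $f_t=A_tB_t$ is foldable. Since $t>0$, so is $u$, and this contradiction completes the proof.
\end{proof}

\section{Remarks and a question}\label{sec:remarks}

\begin{remark}
The universality of a given chain is a first-order statement about ordered fields. By Tarski's transfer principle, the Main Theorem therefore holds over every real closed field, with the same $n_0$. In particular, real algebraic coefficients can always be adapted using real algebraic parameters.
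\end{remark}

\begin{remark}
The theorem concerns exact arithmetic. The center $c$ lies far from the roots, so the chains involve heavy cancellation, and we make no claim about their numerical stability.
\end{remark}

The threshold $n_0$ cannot be dropped from the statement, since $\Add(8)=9$. Our argument needs room for many disjoint moves, so it says nothing about small degrees.

\begin{question}
Is $\Add(n)=n$ for all even $n\ge10$, and $\Add(n)=n+2$ for all odd $n\ge11$? If not, which degrees are exceptional?
\end{question}

\end{document}
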